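\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\left| #1 \right\rangle}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gn}{\gamma_\mathrm{nat}}
\newcommand{\gt}{\gamma_\mathrm{typ}}

\begin{document}

\title{A multifractal Weyl law and its stretched-exponential correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In chaotic systems with partial absorption, the number $N$ of long-lived resonances is expected to grow as a fractional power of the Hilbert-space dimension $M$.
We determine this growth for the Walsh-quantised baker map with a random phase in each Planck cell, for any positive H\"older reflectivity that generates a multifractal measure.
For every cutoff $\gamma$ between the natural and the typical decay rate we prove that $\E[N]=M^{d(\gamma)}\exp[-\Theta((\ln M)^{1/3})]$.
Thus (i) the exponent depends on the cutoff, through an explicit transform of the R\'enyi spectrum, and (ii) the count is not a power law, even allowing for logarithmic factors and bounded oscillations.
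For the ternary map of Sch\"onwetter and Altmann, quantised in this way, both bounds hold almost surely, and their undersampling exponent is correct at exactly one cutoff.
\end{abstract}

\maketitle

\section{Introduction}

The fractal Weyl law relates the resonances of an open chaotic system to its trapped orbits~\cite{LSZ,ST}.
For a quantum map of dimension $M$ with eigenvalues $\nu$, it predicts
\begin{equation}\label{eq:fwl}
N(\gamma):=\#\{\nu:\ |\nu|^2\ge e^{-\gamma}\}\sim M^{d_0},
\end{equation}
where $d_0$ is the partial dimension of the trapped set along the unstable direction.

When absorption is only partial, as in optical cavities~\cite{WM}, one has $d_0=1$.
The classical intensity is then described by the R\'enyi dimensions
\begin{equation}\label{eq:renyi}
d_q=\frac1{1-q}\lim_{\varepsilon\to0}\frac{\ln\sum_i\mu_i^q}{\ln 1/\varepsilon},
\end{equation}
where $\mu_i$ is the normalised long-time intensity carried by initial conditions in the $i$th strip of width $\varepsilon$.
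Sch\"onwetter and Altmann~\cite{SA} found numerically that $N$ grows more slowly than $M$, with a drifting and oscillating effective dimension.
They proposed a classical model that samples $\mu$ about $M$ times, and extrapolated an asymptotic dimension below one from it.

Rigorous work has mainly given upper bounds.
Almost all decay rates approach a typical value $\gt$~\cite{Sj,NS}.
The exceptions are bounded by a fractional power of $M$, as shown by Schenck for maps~\cite{Sch} and by Anantharaman for damped waves~\cite{An}; see also Ref.~\cite{Go}.
References~\cite{Sch,An} ask for lower bounds and for the true exponent.
Explicit spectra are available for Walsh maps with a tensor-product structure~\cite{NZ}.
Random phases destroy that structure.
Gutkin and Osipov~\cite{GO} studied the resulting ensemble near its spectral edge, numerically and with periodic orbits.

In this paper we bound $N$ from both sides in that ensemble.
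The bounds fix the exponent and also the order of the next term in $\ln N$, which is negative and of size $(\ln M)^{1/3}$.
We know of no earlier prediction of this term.

\section{Multifractals in Classical Dynamics}\label{sec:cl}

Consider the baker map with $b\ge2$ equal strips and Lyapunov exponent $\lambda=\ln b$.
Writing a point in base $b$ as $(0.\xi_1\xi_2\dots,\ 0.\xi_0\xi_{-1}\dots)$ turns the map into the shift $\sigma$ of the digits.
Each step multiplies the intensity by $R(\xi)\in(0,1]$.
We assume that $\ln R$ is H\"older: for some $\vartheta<1$, it varies by $O(\vartheta^k)$ when the digits $\xi_i$ with $|i|\le k$ are fixed.
This covers positive smooth reflectivities, and positive reflectivities that are constant on the cells of a $b$-adic grid.

For a word $u$ of length $|u|=k$ let $S(u)=\sum_{j=0}^{k-1}\ln R(\sigma^j\xi)$, where $\xi_1\dots\xi_k=u$ and the other digits are zero.
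Any other choice of those digits changes $S(u)$ by $O(1)$, so
\begin{equation}\label{eq:add}
S(uv)=S(u)+S(v)+O(1).
\end{equation}
We write $u_{\le j}$ for the first $j$ letters of $u$ and $u_{>j}$ for the rest.
The strip labelled by $u$ has measure proportional to $e^{S(u)}$, up to bounded factors.
The pressure therefore gives the R\'enyi dimensions:
\begin{equation}
P(q)=\lim_{k\to\infty}\frac1k\ln\sum_{|u|=k}e^{qS(u)},\qquad d_q=\frac{P(q)-qP(1)}{(1-q)\lambda}.
\end{equation}
The natural and typical decay rates are $\gn=\lambda-P(1)$ and $\gt=-P'(0)$.

We assume that $\mu$ is multifractal, meaning that $d_q$ is not constant.
Then $P$ is analytic and $P''>0$ everywhere~\cite{PP}.
The right side of
\begin{equation}\label{eq:beta}
\gamma=\lambda-P(\beta)-(1-\beta)P'(\beta)
\end{equation}
has derivative $-(1-\beta)P''(\beta)$, and so decreases strictly from $\gt$ to $\gn$ on $[0,1]$.
Hence each $\gamma\in(\gn,\gt)$ determines one $\beta\in(0,1)$.
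Put
\begin{equation}\label{eq:defs}
\theta=P'(\beta),\quad H=P(\beta)-\beta\theta,\quad X(u)=S(u)-\theta|u|,\quad r^2=e^{-\gamma}=e^{H+\theta}/b.
\end{equation}
We use two standard facts.
First, there is a shift-invariant probability measure $p$, the Gibbs measure, of entropy $H>0$, with
\begin{equation}\label{eq:gibbs}
p(u)\asymp e^{\beta X(u)-H|u|},\qquad\text{and hence}\qquad p(uv)\asymp p(u)p(v).
\end{equation}
Here $\asymp$ means equality up to factors bounded above and below~\cite{Bo}.
Second, the invariance principle holds: for $u$ of length $k$ drawn from $p$, the process $s\mapsto k^{-1/2}X(u_{\le\lfloor ks\rfloor})$ on $[0,1]$ converges in law to Brownian motion of variance $P''(\beta)$~\cite{DP,PP}.

The dimension that will govern the Weyl law is
\begin{equation}\label{eq:d}
d(\gamma):=\frac H\lambda=\min_{0\le q<1}\left[d_q+\frac q{1-q}\,\frac{\gamma-\gn}{\lambda}\right].
\end{equation}
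To check the second equality, note that $(1-q)\lambda$ times the bracket is $P(q)-q(H+\theta)$.
By convexity $P(q)\ge H+q\theta$, with equality at $q=\beta$.

\section{Multifractals in Quantum Spectra}\label{sec:qu}

Let $M=b^n$ and $m=\lfloor n/2\rfloor$.
A word $w=w_1\dots w_n$ labels the Planck cell $\xi_{1-m}\dots\xi_{n-m}=w$, whose sides are of order $M^{-1/2}$.
Let $R_w$ be the value of $R$ at any point of this cell.
In the orthonormal basis $\ket w$ of Walsh coherent states~\cite{AN}, the quantum map is
\begin{equation}\label{eq:map}
\cM\ket w=z_w\sqrt{R_w/b}\ \sum_{a=0}^{b-1}e^{2\pi i aw_1/b}\ket{w_2\dots w_na}.
\end{equation}
The $z_w$ are independent and uniform on the unit circle.
For $z_w=R_w=1$ this is the unitary Walsh baker map, so $\|\cM\|\le1$.
The phases leave the classical limit unchanged, because they commute with every function of the cell.
Equation~\eqref{eq:map} is also the propagator of a damped de Bruijn quantum graph~\cite{GO}.
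Eigenvalues are counted with algebraic multiplicity, and $\E$ is the average over phases.

\medskip\noindent\textbf{Theorem.}
{\it Let $R$ be as in Sec.~\ref{sec:cl} and let $\gn<\gamma<\gt$.
There are constants $0<c<C$ such that, for all large $M=b^n$,
\begin{equation}\label{eq:main}
M^{d(\gamma)}e^{-C(\ln M)^{1/3}}\ \le\ \E[N(\gamma)]\ \le\ M^{d(\gamma)}e^{-c(\ln M)^{1/3}}.
\end{equation}
Almost surely, $N(\gamma)$ itself obeys the upper bound for all large $n$.
If $d(\gamma)>1/2$, the same is true of the lower bound.}
\medskip

The range of cutoffs is the relevant one.
For $\gamma<\gn$ there are eventually no resonances (Appendix~\ref{ap:up}), which agrees with the edge found in Ref.~\cite{GO}.
As $\gamma$ increases from $\gn$ to $\gt$, the exponent increases strictly from the information dimension $d_1$ to $1$.

For maps, the analogue of Anantharaman's exponent~\cite{An} is the entropy at which $P'=-\gamma$, divided by $\lambda$.
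Here $P'(\beta)=-\gamma+(\lambda-H)>-\gamma$, and the entropy decreases with $\beta>0$.
So $d(\gamma)$ is strictly smaller than that exponent throughout the range.

The correction in Eq.~\eqref{eq:main} is stronger than any power of $\ln M$.
It makes the effective dimension converge slowly and from below:
\begin{equation}
d(\gamma)-\frac{\ln\E[N(\gamma)]}{\ln M}\asymp(\ln M)^{-2/3}.
\end{equation}

\section{Counting Long-Lived States}

\subsection{General Argument}

We outline the mechanism here and give the proof in Appendices~\ref{ap:up}--\ref{ap:minor}.

A path of $t$ steps is a word $\xi$ of length $t+n$.
It visits the cells $w^j=\xi_{j+1}\dots\xi_{j+n}$, which form a window sliding along $\xi$.
Its amplitude contains the random factor $\prod_{j<t}z_{w^j}$.
By the H\"older condition, for $t\le2n^2$ its squared modulus is
\begin{equation}\label{eq:path}
b^{-t}\prod_{j<t}R_{w^j}\asymp b^{-t}\exp S(\xi_{m+1}\dots\xi_{m+t}).
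\end{equation}

Making one cell fully absorbing changes $\cM$ by a matrix of rank one.
To bound $N$ from above, we therefore ask how many cells must be opened before everything else decays faster than $\gamma$.
\begin{itemize}
\item[1.] Open the roughly $e^{nH}$ cells with $X(w)>0$. The remaining intensity decays at a rate of at least $\lambda-H-\theta=\gamma$.
\item[2.] As the window slides, $X(w^j)$ performs a random walk, because $P''>0$. A surviving path has to keep this walk below the threshold. Staying within a distance $W$ of the threshold costs a decay rate of order $W^{-2}$, while lying a distance $W$ below it costs $W/n$.
\item[3.] The total cost is smallest for $W\sim n^{1/3}$ and is then of order $n^{-2/3}$. This surplus lets us raise the threshold by a multiple of $n^{1/3}$, which saves a factor $e^{-cn^{1/3}}$ in the number of opened cells.
\end{itemize}
The same balance is known from confined random walks~\cite{Mo} and branching random walks~\cite{FZ}.

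For the lower bound we select $L=e^{nH-O(n^{1/3})}$ words whose partial sums stay in a tube of width of order $n^{1/3}$.
The $n$-step propagator between them is an $L\times L$ matrix whose entries all have squared modulus roughly equal to one value $g$.
If the entries were independent, the circular law would give $|\nu|^{2n}\sim gL$.
They are strongly dependent, so we instead find one large principal minor and convert it into eigenvalues by Jensen's formula.

\subsection{Application to the Ternary Baker Map}

Take $b=3$ and reflectivities $(1,R,1)$ on the three strips, with $0<R<1$, as in Ref.~\cite{SA}.
Then $P(q)=\ln(2+R^q)$.
In terms of the frequency $\phi=R^\beta/(2+R^\beta)$ of the middle digit,
\begin{equation}\label{eq:tern}
H(\phi)=-\phi\ln\phi-(1-\phi)\ln\frac{1-\phi}2,\qquad
\gamma=\ln3-H(\phi)+\phi\ln\frac1R,\qquad d=\frac{H(\phi)}{\ln3},
\end{equation}
where $R/(2+R)<\phi<1/3$.
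Since $d>\ln2/\ln3>1/2$, both bounds hold almost surely, for every $R$ and every cutoff in the range.

Now fix $\gamma>\ln(3/2)$ and let $R\to0$.
Equation~\eqref{eq:tern} gives $\phi\le\gamma/\ln(1/R)\to0$, so $d(\gamma)\to\ln2/\ln3$.
The exponent of the fully open map is thus recovered continuously.

The undersampling model of Ref.~\cite{SA} counts the strips of width $1/M$ that are hit in $s_0M$ independent draws from $\mu$.
The parameter $s_0$ stands in for the cutoff.
Appendix~\ref{ap:samp} shows that the expected number of strips hit is
\begin{equation}\label{eq:samp}
\E[N_b]\asymp\frac{M^{d_s}}{\sqrt{\ln M}},\qquad d_s=\frac{H(\phi_s)}{\ln3},\qquad \phi_s=\frac{\gn}{\ln(1/R)}.
\end{equation}
This evaluates the asymptotic dimension of that model, which does not depend on $s_0$.
By Eq.~\eqref{eq:tern}, it equals the quantum exponent only at $\gamma=\gn+(1-d_s)\ln3$.
Even there, the model exceeds the quantum count by a factor $\exp[\Theta((\ln M)^{1/3})]$.

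\section{Discussions}

We have shown that, for the map~\eqref{eq:map}, the Weyl law is governed by the whole branch $0<q<1$ of the R\'enyi spectrum, with the cutoff selecting the value of $q$.
The rate $\gamma=-\theta+(\lambda-H)$ is the sum of a mean absorption and a relative entropy.
Relative entropy also selects the classical measures proposed for resonance states in Ref.~\cite{KLS}.
Multifractality has a second effect: the fluctuations measured by $P''$ turn the power law into Eq.~\eqref{eq:main}.

The theorem has limits.
It concerns the Walsh quantisation with random phases, and proves nothing about the deterministic baker and cat maps simulated in Ref.~\cite{SA}.
The constants $c$ and $C$ are not matched, so oscillations smaller than the correction are not resolved.
For $d(\gamma)\le1/2$ the lower bound is proved only for the mean.

\appendix

\section{Derivation of the upper bound}\label{ap:up}

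Let $t=2n^2$ and let $\delta>0$ be a constant chosen below.
Call a cell heavy if $X(w)>\delta n^{1/3}$.
By Eq.~\eqref{eq:gibbs}, the number of heavy cells is
\begin{equation}\label{eq:heavy}
N_h=O\big(e^{nH-\beta\delta n^{1/3}}\big).
\end{equation}
Let $\cM_0$ be $\cM$ with the heavy columns set to zero.
Only light paths, those with no heavy cell among $w^0,\dots,w^{t-1}$, contribute to $\cM_0^t$.

\emph{Interference.}
Two path amplitudes are uncorrelated unless the multisets $\{w^j\}_{j<t}$ agree.
Given this multiset and the last cell, a path is determined by $w^0,w^n,\dots,w^{t-n}$.
So each path interferes with at most $t^{t/n}=e^{O(n\ln n)}$ paths, all with amplitudes of the same modulus.
Equations~\eqref{eq:defs}, \eqref{eq:gibbs} and \eqref{eq:path} then bound the Hilbert--Schmidt norm:
\begin{equation}\label{eq:hs}
\E\|\cM_0^t\|_2^2\le e^{O(n\ln n)}\sum_{\xi\ \mathrm{light}}b^{-t}e^{S(\xi)}
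= r^{2t}e^{O(n\ln n)}\sum_{\xi\ \mathrm{light}}p(\xi)e^{(1-\beta)X(\xi)}.
\end{equation}

For each offset $0\le s<n$, cut $\xi$ into the $2n$ windows $w^s,w^{s+n},\dots,w^{s+t-n}$ and two end pieces.
Applying Eq.~\eqref{eq:add} and averaging over $s$ gives
\[
X(\xi)=\frac1n\sum_{j<t}X(w^j)+O(n).
\]
On light paths $Y_j:=\delta n^{1/3}-X(w^j)\ge0$.
With $\epsilon=(1-\beta)/n$, the last sum in Eq.~\eqref{eq:hs} is therefore at most
\begin{equation}\label{eq:J}
e^{2\delta n^{4/3}+O(n)}J,\qquad J=\sum_{\text{all }\xi}p(\xi)\exp\Big(-\epsilon\sum_{j<t}|Y_j|\Big).
\end{equation}

\emph{Cost of confinement.}
Let $T=\lfloor Kn^{2/3}\rfloor$, with $K$ a large constant.
Consider the starting times $j=2ni+Tl$ with $0\le i<n$ and $0\le l<\lfloor n/T\rfloor$.
There are $Q\ge n^{4/3}/(2K)$ of them, and the intervals $[j,j+T)$ are disjoint.
During such an interval the letters $u=\xi_{j+1}\dots\xi_{j+T}$ leave the window and the letters $v=\xi_{j+n+1}\dots\xi_{j+n+T}$ enter it.
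By Eq.~\eqref{eq:add}, $Y_{j+s}-Y_j=X(u_{\le s})-X(v_{\le s})+O(1)$ for $s<T$.
Hence
\[
\sum_{s<T}|Y_{j+s}|\ge D(u,v)-O(T),\qquad D(u,v):=\min_{a\in\mathbb R}\sum_{s<T}\big|a+X(u_{\le s})-X(v_{\le s})\big|.
\]

The $2Q$ segments $u,v$ are pairwise disjoint in $\xi$ and leave at most $2n+1$ gaps.
Factorising $p(\xi)$ over segments and gaps by Eq.~\eqref{eq:gibbs}, and using $\epsilon T\to0$, we get
\[
J\le e^{O(n)}\big[C_1\langle e^{-\epsilon D}\rangle\big]^Q .
\]
Here $\langle\cdot\rangle$ averages over independent $u,v$ drawn from $p$, and $C_1$ is independent of $K$ and $\delta$.

By the invariance principle, $\epsilon D$ converges in law to
\[
(1-\beta)K^{3/2}\min_a\int_0^1|a+B_s|\,ds,
\]
where $B$ is Brownian motion of variance $2P''(\beta)>0$.
The minimum is almost surely positive.
So we can fix $K$ such that $C_1\langle e^{-\epsilon D}\rangle\le e^{-1}$ for all large $n$.
Taking $\delta=1/(8K)$ in Eqs.~\eqref{eq:hs} and \eqref{eq:J} gives
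\begin{equation}\label{eq:small}
\E\|\cM_0^t\|_2^2\le r^{2t}e^{-n^{4/3}/(5K)}.
\end{equation}

\emph{Counting.}
By Markov's inequality, $\|\cM_0^t\|\le r^t/2$ outside an event of probability $4e^{-n^{4/3}/(5K)}$.
The difference $\cM^t-\cM_0^t$ has rank at most $tN_h$.
So all but $tN_h$ singular values of $\cM^t$ are at most $r^t/2$, and the others are at most $1$.
Weyl's inequality bounds the product of the $N$ largest eigenvalue moduli by the product of the $N$ largest singular values.
If $N\ge tN_h$, it gives $r^{tN}\le(r^t/2)^{N-tN_h}$.
In every case, therefore,
\[
N\le tN_h\,[1+t\log_2(1/r)]=O(n^4)N_h .
\]
With Eq.~\eqref{eq:heavy} this is the upper bound.
The exceptional events have summable probabilities, which gives the almost sure statement.
They contribute $o(1)$ to the mean because $N\le M$.

Without opening any cell, the first inequality in Eq.~\eqref{eq:hs} reads $\E\|\cM^t\|_2^2\le e^{-\gn t+O(n\ln n)}$.
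For $\gamma<\gn$ this implies that almost surely $N(\gamma)=0$ for large $n$.

\section{Derivation of the lower bound}\label{ap:low}

We use Jensen's formula and subharmonicity in parameters, a method with a long history in resonance counting~\cite{Ch}.
Set
\begin{equation}\label{eq:F}
F=\sum_\nu\max\Big(0,\ln\frac{|\nu|}r\Big)=\int_0^{2\pi}\ln\big|\det(1-e^{i\tau}\cM/r)\big|\,\frac{d\tau}{2\pi}.
\end{equation}
Then $F\le N\ln(1/r)$, so it suffices to bound $F$ from below.
Absorbing $e^{i\tau}$ into the phases gives $\E F=\E\ln|\det(1-\cM/r)|$.

The determinant is affine in each $z_w$, and $\E\ln|a+za'|=\ln\max(|a|,|a'|)$.
Applying this one variable at a time shows two things about any polynomial that is affine in each phase:
\begin{itemize}
\item[(a)] its mean log-modulus does not increase when some phases are replaced by zero;
\item[(b)] its mean log-modulus is at least the log-modulus of each of its coefficients.
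\end{itemize}

Let $\kappa=Kn^{-2/3}$, where $K$ is a new constant to be fixed later, and let $n$ be large depending on $K$.
We write $A\lesssim B$ if $A\le e^{Cn^{1/3}}B$ with $C$ \emph{independent of $K$}, and $A\approx B$ if this holds in both directions.

\emph{Words in a tube.}
Let $\ell=\lfloor n^{1/4}\rfloor$ and $T=\lfloor n^{2/3}\rfloor$.
Call a block $u$ of length $k\in[T,2T]$ good if it contains no $\ell$ consecutive zeros and
\[
\max_{s\le k}|X(u_{\le s})|\le2\sqrt k,\qquad |X(u)|\ge\sqrt k .
\]
By Eq.~\eqref{eq:gibbs}, $p(ua)\ge c_0p(u)$ for every letter $a$ and some $c_0>0$.
A run of $\ell$ zeros thus occurs in $u$ with probability at most $k(1-c_0)^\ell\to0$.
By the invariance principle, the good blocks with either given sign of $X(u)$ have $p$-measure bounded below.

We build words $x$ of length $n$ from the marker $1\,0^{4\ell}\,1$, followed by $O(n^{1/3})$ good blocks of prescribed lengths in $[T,2T]$.
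Let $\Delta_j=X(x_{\le j})-\kappa j$.
If $\Delta\ge0$ at the current end, the next block may be any good block with $X(u)<0$.
Otherwise it may be any good block with $X(u)>0$.
Let $V$ be the set of all words so obtained, and let $L=|V|$.

A block changes $\Delta$ by $X(u)+O(K+1)$.
By induction $|\Delta|\le3\sqrt{2T}$ at the ends of blocks, and so
\begin{equation}\label{eq:tube}
|\Delta_j|\le9n^{1/3}\qquad(x\in V,\ 0\le j\le n).
\end{equation}
Equation~\eqref{eq:gibbs} shows that each block costs a bounded factor in measure, so $p(V)\approx1$.
It also gives $p(x_{\le j})\approx e^{-(H-\beta\kappa)j}$ and $p(x_{>j})\approx e^{-(H-\beta\kappa)(n-j)}$ for $x\in V$.
Let $U_j$ and $U'_j$ be the numbers of distinct prefixes $x_{\le j}$ and suffixes $x_{>j}$ in $V$.
Since $p$ has total mass one,
\begin{equation}\label{eq:L}
L\approx e^{(H-\beta\kappa)n},\qquad U_jU'_j\lesssim L .
\end{equation}

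\emph{Reduction to a return matrix.}
For $0\le j<n$ define the layer $V_j=\{x_{>j}y_{\le j}:x,y\in V\}$, so that $V_0=V$.
Read cyclically, a word of $V_j$ contains the marker, and all its other runs of zeros are shorter than $4\ell$.
The position of the marker determines $j$, so the layers are disjoint.

One step of the map rotates the cyclic word by one place and changes at most one letter.
A change that alters the run of $4\ell$ zeros either lengthens it or leaves only shorter runs, and the result then lies in no layer.
Within the union of the layers, steps therefore lead only from $V_j$ to $V_{j+1\bmod n}$.

Set $z_w=0$ outside the layers.
By the block-cyclic structure, the determinant becomes $\det(1-r^{-n}GZ)$.
Here $Z=\mathrm{diag}(z_x)_{x\in V}$, and $G_{yx}$ is the amplitude of the unique $n$-step path $xy$ from $x$ to $y$, without its factor $z_x$.
The matrix $G$ depends only on the phases in $V_1,\dots,V_{n-1}$.
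Use (a), and then (b) with $G$ held fixed, to get
\begin{equation}\label{eq:minor}
\E F\ge\E\max_{I\subset V}\ln\big(r^{-n|I|}|\det G_{II}|\big).
\end{equation}
The maximum is nonnegative because $I$ may be empty.
By Eqs.~\eqref{eq:path}, \eqref{eq:tube} and \eqref{eq:L}, for all $x,y\in V$,
\begin{equation}\label{eq:g}
|G_{yx}|^2\approx g:=b^{-n}e^{(\theta+\kappa)n},\qquad gL\approx r^{2n}e^{(1-\beta)Kn^{1/3}} .
\end{equation}

\emph{Fourth moment.}
Expand
\[
\E\,\mathrm{tr}(G^\dagger G)^2=\sum_{x,x',y,y'\in V}\E\big[G_{yx}\overline{G_{yx'}}G_{y'x'}\overline{G_{y'x}}\big].
\]
The phases in layer $j$ cancel only if $x_{>j}=x'_{>j}$ or $y_{\le j}=y'_{\le j}$.
For a nonzero term, let $j\le n-1$ be the largest index with $y_{\le j}=y'_{\le j}$.
Then $x_{>j+1}=x'_{>j+1}$.
Given $x$, $y$ and $j$, there are at most $U_{j+1}U'_j\le bU_jU'_j$ choices of $(x',y')$.
By Eq.~\eqref{eq:L} there are $\lesssim L^3$ nonzero terms.
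Hence, with probability at least $1/2$, $\mathrm{tr}(G^\dagger G)^2\lesssim g^2L^3$.

On this event take any submatrix of $G$ with at least $L/3$ rows and $L/3$ columns.
Passing to a submatrix does not increase singular values.
Its singular values $s_i$ therefore satisfy
\[
\sum s_i^2\ge gL^2/\Lambda,\qquad\sum s_i^4\le\Lambda g^2L^3,
\]
for a fixed $\Lambda\approx1$, $\Lambda\ge1$.
Those with $s_i^2<gL/(2\Lambda)$ contribute at most half of the first bound.
By the Cauchy--Schwarz inequality, there are at least $k:=\lceil L/(4\Lambda^3)\rceil$ others.
By the Cauchy--Binet formula, the squared moduli of the $k\times k$ minors then sum to at least $(gL/2\Lambda)^k$.
There are at most $(eL/k)^{2k}$ such minors, so one of them has $|\det|^2\ge\eta^k$, where
\[
\eta:=\frac{gL}{2\Lambda}\Big(\frac k{eL}\Big)^2\approx gL .
\]

Apply the lemma of Appendix~\ref{ap:minor} with $\rho=r^{-2n}$.
By Eq.~\eqref{eq:g},
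\[
\rho\eta\,(k/eL)^2\approx e^{(1-\beta)Kn^{1/3}}.
\]
The implied constant does not depend on $K$, and $\beta<1$.
We can therefore fix $K$ so that the left side exceeds $e^2$ for large $n$.
The maximum in Eq.~\eqref{eq:minor} is then at least $k$, with probability at least $1/2$.
Hence
\[
\E F\ge k/2\ge e^{nH-O(n^{1/3})},
\]
which proves the lower bound in Eq.~\eqref{eq:main}.

\emph{Concentration.}
For $|a'|\le|a|$ and $a\ne0$, the Fourier series of $\ln|a+za'|$ shows that its variance in $z$ is
\[
\sum_{j\ge1}\frac{|a'/a|^{2j}}{2j^2}\le\frac{\pi^2}{12}.
\]
The case $|a'|>|a|$ is symmetric.
By Eq.~\eqref{eq:F} and Minkowski's inequality, the same bound holds for the variance of $F$ in any single phase.
The Efron--Stein inequality gives $\mathrm{Var}\,F\le\pi^2M/12$.
Thus $F<\E F/2$ has probability at most $M^{1-2d(\gamma)+o(1)}$.
For $d(\gamma)>1/2$ this is summable in $n$, and the Borel--Cantelli lemma completes the proof of the theorem.

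\section{Existence of a large principal minor}\label{ap:minor}

\noindent\textbf{Lemma.}
{\it Let $G$ be a complex $L\times L$ matrix, with $L\ge2$, and let $k\ge1$ and $\eta>0$.
Suppose that every submatrix with at least $L/3$ rows and $L/3$ columns has a $k\times k$ minor with $|\det|^2\ge\eta^k$.
Then for every $\rho>0$,}
\[
\max_I\rho^{|I|}|\det G_{II}|^2\ge\big[\rho\eta\,(k/eL)^2\big]^k .
\]

It is enough to prove
\begin{equation}\label{eq:sum}
\sum_I|\det G_{II}|^2\ge(\eta k/eL)^k .
\end{equation}
Indeed, the lemma follows by applying this to $\sqrt{\rho k/L}\,G$ and using $\sum_I(k/L)^{|I|}\le e^k$.

\emph{Balancing rows and columns.}
Call $(I,J)$ large if $|I|=|J|=k$ and $|\det G_{IJ}|^2\ge\eta^k$.
Given $\omega\in\mathbb R^L$, apply the hypothesis to the $\lceil L/2\rceil$ rows with the largest $\omega_i$ and the $\lfloor L/2\rfloor$ columns with the smallest.
This yields a large pair with $\sum_I\omega_i\ge\sum_J\omega_i$.
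So no hyperplane strictly separates $0$ from the vectors $\mathbf 1_I-\mathbf 1_J$ of the large pairs, and $0$ lies in their convex hull.

There is thus a probability distribution on large pairs under which each index $i$ belongs to $I$ and to $J$ with the same probability $\alpha_i$.
These satisfy $\sum_i\alpha_i=k$.
The weighted arithmetic--geometric mean inequality gives, for positive variables $x_i,y_i$,
\begin{equation}\label{eq:cap}
f_0(x,y):=\sum_{|I|=|J|}|\det G_{IJ}|^2\prod_{i\in I}x_i\prod_{j\in J}y_j\ \ge\ \eta^k\prod_i(x_iy_i)^{\alpha_i}.
\end{equation}

\emph{Extracting the diagonal.}
This step is a version of the capacity inequalities of Anari and Oveis Gharan~\cite{AO} and of Straszak and Vishnoi~\cite{SV}; we include its proof.
Define $f_i$ recursively by
\[
f_{i-1}=A_0+A_1x_i+A_2y_i+A_3x_iy_i,\qquad f_i=A_0+A_3 .
\]
All coefficients are nonnegative, the constant terms are at least $1$, and $f_L$ is the left side of Eq.~\eqref{eq:sum}.

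A polynomial is called stable if it has no zero with all variables in the open upper half-plane.
Differentiation, and setting a variable to a real value, turn a stable polynomial into a stable one or into zero~\cite{Wa}.
We claim that each $f_i(-x,y)$ is stable.
For $i=0$,
\[
f_0(-x,y)=\prod_i(x_iy_i)\,\det\begin{pmatrix}\mathrm{diag}(1/x_i)&G\\G^\dagger&\mathrm{diag}(1/y_i)\end{pmatrix}.
\]
In the upper half-plane this matrix has negative definite imaginary part, so it is invertible.
For the inductive step, substitute $y_i=-1/x_i$ in $f_{i-1}(-x,y)$ and multiply by $x_i$.
This preserves stability, and the derivative at $x_i=0$ is $f_i(-x,y)$.

Now fix the other variables at positive values.
The polynomial $A_0-A_1x_i+A_2y_i-A_3x_iy_i$ is stable.
Unless $A_2=A_3=0$, its zeros satisfy
\[
\mathrm{Im}\,y_i=\frac{(A_1A_2-A_0A_3)\,\mathrm{Im}\,x_i}{|A_2-A_3x_i|^2}.
\]
In either case $A_1A_2\le A_0A_3$.
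Minimising over positive $x_i,y_i$ with $x_iy_i=s^2$ therefore gives
\[
\inf f_{i-1}\le\big(\sqrt{A_0}+s\sqrt{A_3}\big)^2\le(1+s^2)f_i .
\]
Consequently, a bound $f_{i-1}\ge\Gamma(x_iy_i)^{\alpha_i}$, with $\Gamma$ independent of $x_i$ and $y_i$, implies
\[
f_i\ge\Gamma\sup_{s>0}\frac{s^{2\alpha_i}}{1+s^2}=\Gamma\,\alpha_i^{\alpha_i}(1-\alpha_i)^{1-\alpha_i}.
\]
Starting from Eq.~\eqref{eq:cap}, we obtain $f_L\ge\eta^k\prod_i\alpha_i^{\alpha_i}(1-\alpha_i)^{1-\alpha_i}$.
Convexity gives $\prod_i\alpha_i^{\alpha_i}\ge(k/L)^k$, and $(1-\alpha)^{1-\alpha}\ge e^{-\alpha}$.
This proves Eq.~\eqref{eq:sum}.

\section{Asymptotics of the sampling model}\label{ap:samp}

In the ternary map there are $\binom nl2^{n-l}$ strips with $l$ middle digits.
Each has $M\mu_i=3^nR^l/(2+R)^n=R^{l-n\phi_s}$.
For fixed $s_0$, it is hit with probability $1-(1-\mu_i)^{s_0M}\asymp\min(1,M\mu_i)$.

Strict convexity gives $P'(0)<P(1)-P(0)<P'(1)$.
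Hence $\phi_s=R^{\beta_s}/(2+R^{\beta_s})$ for some $\beta_s\in(0,1)$.
With the binomial weights $B_l=\binom nl\phi_s^l(1-\phi_s)^{n-l}$ we find
\[
\E[N_b]\asymp e^{nH(\phi_s)}\sum_lB_l\,\min\big(R^{-\beta_s(l-n\phi_s)},\,R^{(1-\beta_s)(l-n\phi_s)}\big).
\]
The minimum decays geometrically on both sides of $l=n\phi_s$.
Moreover $B_l=O(n^{-1/2})$ for all $l$, and $B_l\asymp n^{-1/2}$ when $|l-n\phi_s|\le1$.
The sum is therefore $\asymp n^{-1/2}$, which proves Eq.~\eqref{eq:samp}.

\end{document}
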